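\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cZ{\mathcal{Z}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\var}{var}
\newcommand{\myStep}[2]{\par\medskip\noindent{\bf Step #1} --- #2\par\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{From one return to infinitely many:
the exact range of validity of the one-dimensional reduction near subsumed homoclinic connections.}
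\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a subsumed homoclinic connection, Simpson and Avrutin approximated one return of most points of the two-dimensional border-collision normal form by a discontinuous one-dimensional map. Under the same hypotheses we determine exactly when this map also describes the infinite-time behaviour of almost every orbit. As the connection is approached, the limiting distributions of the normal form converge to those of the one-dimensional map if and only if the limit of the rescaled parameters avoids an explicit countable union of line segments and points. In the periodic case there are no additional attractors. In the chaotic case there is a unique physical measure, and the invariant densities converge in $L^1$ at an explicit rate. The convergence results hold in every dimension, so attractors occur near such connections in higher dimensions too.
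\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the long-term behaviour of the orbits of
\begin{equation}
f(x,y) =
\begin{cases}
f_L(x,y) = (\tau_L x + y + 1,\, -\delta_L x), & x \le 0, \\
f_R(x,y) = (\tau_R x + y + 1,\, -\delta_R x), & x \ge 0,
\end{cases}
\label{eq:f}
\end{equation}
the two-dimensional border-collision normal form \cite{NuYo92}.
Its parameter space contains codimension-two points at which a whole branch of the unstable set of a saddle lies in the stable set.
Sequences of periodic and chaotic regions accumulate on these {\em subsumed homoclinic connections} \cite{SiTu17}.

Simpson \cite{Si20} located the regions where there is a stable periodic solution making one excursion from the saddle.
To account for the remaining structure, Simpson and Avrutin \cite{SiAv25} introduced the one-dimensional family
\begin{equation}
h(z;\eta,\nu,\sigma) = g_k(z) = \nu + (\eta-\nu)\frac{\sigma^k z - 1}{\sigma - 1},
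\qquad z \in I_k = \big[\sigma^{-k},\sigma^{1-k}\big), \quad k \in \mathbb{Z},
\label{eq:h}
\end{equation}
where $\sigma > 1$ is the unstable multiplier of the saddle and $\eta$ and $\nu$ unfold the connection.
With $\ee = \max[|\eta|,|\nu|]$, their main result \cite[Theorem 1]{SiAv25} is that $h$ approximates one iteration of a return map of $f$,
except on a fraction $O(\ee)$ of a strip of initial points.
The agreement between the attractors of $f$ and $h$ was demonstrated numerically.
More recently, the arrangement of the pieces of the return map was determined for $\delta_L = 0$ \cite{Si26}.

An estimate for one return does not control attractors.
Orbits can visit the excluded set again and again, and there the return map has slope of order $1/\ee$.
Also $h$ is discontinuous, so small errors alter itineraries.
The statement one would like is that, near the connection, almost every orbit of $f$ has nearly the same statistics as an orbit of $h$.
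We prove this outside an explicit set $\cE$ of zero area in the $(\eta,\nu)$-plane, and we prove that convergence fails at every point of $\cE$.
No hypothesis is added to those of \cite{SiAv25}, and all signs of $\eta$ and $\nu$ are allowed.

Several of our tools are adapted from earlier work.
Limiting circle maps arise near forced homoclinic loops \cite{WaOt08}, and describe injective two-piece maps \cite{Ke80}.
Physical measures of piecewise-hyperbolic maps are studied in \cite{Yo85,DeLi08},
and our treatment of unstable segments follows the growth lemmas and coupling arguments used for billiards \cite{ChMa06}.
The method for the convergence rate is that of \cite{Ke82,KeLi99}.
Keller \cite{Ke82} found that invariant densities can be unstable at a periodic turning point.
The threshold for this, in terms of reciprocal slopes, appears in \cite{Li11,EsGo13,BaKo26}, and the same threshold defines one part of $\cE$.
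In our limit a dimension collapses and some slopes diverge, so we give direct proofs.

In \S\ref{sec:setup} we define $\cE$ and state the results.
In \S\ref{sec:return} we describe the return map at all points, including those excluded in \cite{SiAv25}, and in \S\ref{sec:1d} we collect properties of $h$.
Convergence is proved in \S\ref{sec:proof} and its failure on $\cE$ in \S\ref{sec:failure}.
Section \ref{sec:higher} treats higher dimensions and \S\ref{sec:conc} lists some open problems.

\section{Construction of the statistical comparison}
\label{sec:setup}

\subsection{The saddle and the first return map}

We use the setting of \cite{SiAv25}.
Let $\Omega_L$, $\Sigma$ and $\Omega_R$ be the sets $x<0$, $x=0$ and $x>0$.
The parameter point $\xi = (\tau_L,\delta_L,\tau_R,\delta_R)$ belongs to
\[
\Xi = \left\{ \xi \,\middle|\, \tau_L > \delta_L + 1,\ 0 \le \delta_L < 1,\ \delta_R > 0 \right\}.
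\]
Then $f_L$ has a fixed point $Y \in \Omega_L$ with multipliers $0 \le \lambda < 1 < \sigma$, and $\lambda\sigma = \delta_L < 1$.
Its stable and unstable lines meet $\Sigma$ at $S = \big(0,\frac{-\sigma}{\sigma-1}\big)$ and $U = \big(0,\frac{\lambda}{1-\lambda}\big)$.
Define coordinates $(a,b)$ by $P = Y + a(S-Y) + b(U-Y)$.
In these coordinates $f_L(a,b) = (\lambda a,\sigma b)$, and $x$ is a positive multiple of $a+b-1$.

Our standing assumption is that of \cite[Theorem 1]{SiAv25}: at some $\xi_0 \in \Xi$, and for some $m \ge 2$,
\begin{equation}
f_R^m(U) = S, \qquad f_R^i(U) \in \Omega_R \quad \text{for all } 0 < i < m.
\label{eq:hyp}
\end{equation}
For $\xi \in \Xi$ near $\xi_0$ let
\begin{equation}
\eta = b\big(f_R^{m+1}(U)\big), \quad
\nu = b\big(f_R^m(U)\big), \quad
\ee = \max[|\eta|,|\nu|], \quad
\gamma = \ee^{\min[1,c-1]},
\label{eq:etanu}
\end{equation}
where $c \in (1,\infty]$ is given by $\lambda = \sigma^{-c}$.

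Let $F$ be the first return map to the quadrant
\[
\cQ_3 = \{ x \le 0,\ y < 0 \} = \{ \lambda(1-b/\sigma) < a \le 1-b \}.
\]
Equivalently, $F(P)$ is the first iterate with $x \le 0$ that follows a visit to $\Omega_R$.
So $F(P) = f_R^r(f_L^\ell(P))$ for some $\ell$ and $r$, where we apply $f_L$ on $\Sigma$.
We study $F$ on the strip
\[
\Psi = \left\{ P \in \cQ_3 \,\middle|\, 0 < b(P) < 2\sigma\ee \right\},
\]
which contains the strip used in \cite{SiAv25}.
We show in \S\ref{sec:return} that for $P \in \Psi$ either $F(P) \in \Psi$ or $b(F(P)) \le 0$.
In the second case the orbit never re-enters $\Omega_R$, and we say it {\em escapes}.
Likewise an orbit of $h$ escapes if it reaches $z \le 0$.

\subsection{Rescaling and limiting distributions}

Multiplying $z$, $\eta$ and $\nu$ by $\sigma$ conjugates one member of \eqref{eq:h} to another \cite{SiAv25}.
Given $p = (\eta_0,\nu_0) \ne (0,0)$, we therefore say $\xi \to \xi_0$ {\em along} $p$ if $\xi \to \xi_0$ in $\Xi$ and
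$\sigma^j(\eta,\nu) \to p$ for some integers $j = j(\xi)$.
Every $p$ can be realised in this way, see Lemma \ref{le:unfold}.
We write
\[
z = \sigma^j b, \qquad
h_\xi = h(\,\cdot\,;\sigma^j\eta,\sigma^j\nu,\sigma), \qquad
h_p = h(\,\cdot\,;\eta_0,\nu_0,\sigma_0),
\]
where $\sigma_0$ is the value of $\sigma$ at $\xi_0$.

Since $h(\sigma z) = h(z)$, an orbit of $h$ is determined by the {\em phase} $\log_\sigma z \in \mathbb{R}/\mathbb{Z}$ of its initial point.
The phase of $P \in \Psi$ is that of $z(P)$.
The {\em limiting distributions} of an orbit of $F$ or $h$ are the weak limit points, as $n \to \infty$, of the empirical distribution of its first $n$ phases.
An orbit that escapes has none.
Following \cite{CaEn11}, let $\cM(F)$ be the smallest closed set of probability measures that contains the limiting distributions of Lebesgue almost every $P \in \Psi$,
and define $\cM(h)$ in the same way.
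We compare these sets in the Hausdorff topology, with the empty set as an isolated point.

\subsection{The exceptional set}
\label{sub:E}

Here, and wherever only the one-dimensional family is involved, we fix $\sigma = \sigma_0$ and write $p = (\eta,\nu)$.
Let $\cD = \{ \sigma^k \mid k \in \mathbb{Z} \}$, and let $s_k = \frac{\eta-\nu}{\sigma-1}\sigma^k$ be the slope of $g_k$.
A {\em stable cycle} of $h$ is a periodic orbit that avoids $\cD$ and has a multiplier of modulus less than $1$.
There is a stable fixed point in $I_k$ exactly when $p$ belongs to the triangle \cite{Si20,SiAv25}
\[
\cP_k = \left\{ (\eta,\nu) \,\middle|\, \eta < \sigma^{1-k},\ \nu > \sigma^{-k},\ s_k > -1 \right\}.
\]
The {\em chaotic region} is the open set
\[
\cC = \{ 0 < \sigma\nu < \eta \} \cup \Big( \{ 0 < \eta < \nu \} \setminus \textstyle\bigcup_k \overline{\cP_k} \Big).
\]
The limits of $h$ from the right and left at points of $\cD$ are $\nu$ and $\eta$.
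For $p \in \cC$, let $q_+$ and $q_-$ be the least positive integers, if any, with $h^{q_+-1}(\nu) \in \cD$ and $h^{q_--1}(\eta) \in \cD$.
If $q_\pm$ exists we call the corresponding one-sided orbit from $\cD$ to $\cD$ a {\em loop}.
Its multiplier $\Lambda_\pm$ is defined by
\begin{equation}
h^{q_\pm}(1+u) = \sigma^{i_\pm}(1 + \Lambda_\pm u) \qquad \text{for small $u$ with $\pm u > 0$},
\label{eq:loop}
\end{equation}
where $i_\pm \in \mathbb{Z}$.
We call $p$ {\em resonant} if both loops exist and $\frac{1}{|\Lambda_+|} + \frac{1}{|\Lambda_-|} \ge 1$.
For example $p = (\sigma,1/\sigma)$ is resonant, with $q_\pm = 1$, $\Lambda_+ = \sigma+1$ and $\Lambda_- = \frac{\sigma+1}{\sigma}$.

\begin{definition}
The {\em exceptional set} $\cE$ consists of
\begin{enumerate}
\item[(E1)] the points of $\bigcup_k \partial\cP_k$ with $\eta \le \nu$;
\item[(E2)] the points of the two positive half-axes that belong to no $\cP_k$;
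\item[(E3)] the points with $\eta = \sigma\nu > 0$ and $\log_\sigma \nu \in \mathbb{Q}$;
\item[(E4)] the resonant points of $\cC$.
\end{enumerate}
\end{definition}

By Lemma \ref{le:transverse} the set (E4) is countable.
So $\cE$ is a countable union of line segments and points, and has zero area.

\subsection{Main results}

\begin{theorem}
\label{th:main}
Suppose $\xi_0 \in \Xi$ satisfies \eqref{eq:hyp}, and let $p \in \mathbb{R}^2 \setminus \{(0,0)\}$. Then
\begin{equation}
\cM(F) \to \cM(h_p) \quad \text{as $\xi \to \xi_0$ along $p$}
\label{eq:main}
\end{equation}
if and only if $p \notin \cE$.
\end{theorem}

The second theorem gives finer information at fixed $\xi$.
A statement holds {\em for $\xi$ close} if it holds whenever $\xi$ is sufficiently near $\xi_0$ and $\sigma^j(\eta,\nu)$ is sufficiently near $p$.
Throughout, $C$ denotes positive constants that depend only on $\xi_0$ and $p$.

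\begin{theorem}
\label{th:fine}
Suppose $\xi_0 \in \Xi$ satisfies \eqref{eq:hyp}, and let $p \notin \cE$ be non-zero. The following hold for $\xi$ close.
\begin{enumerate}
\item[(i)]
Suppose $h_p$ has a stable cycle or $p$ has a negative coordinate.
Then $h_p$ has at most two stable cycles.
Each continues to a stable cycle of $h_\xi$ and to an asymptotically stable cycle of $F$, whose $z$-values differ by at most $C\gamma$.
The orbit of almost every $P \in \Psi$ converges to one of these cycles or escapes.
If $\eta_0,\nu_0 > 0$, no orbit escapes.
\item[(ii)]
Suppose $p \in \cC$.
Then the $f$-orbits of almost all $P \in \Psi$ equidistribute with respect to one and the same invariant probability measure, and have a positive Lyapunov exponent.
The values $z(F^n(P))$ equidistribute with a density $\rho_F$, almost every orbit of $h_\xi$ equidistributes with a density $\rho_\xi$, and
\begin{equation}
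\| \rho_F - \rho_\xi \|_{L^1} \le C \gamma\, |\ln\gamma|.
\label{eq:rate}
\end{equation}
\item[(iii)]
If $p \in \cC$ and $\eta_0 < \nu_0$, the unique element of $\cM(F)$ has density at least $\ee/C$ on the whole circle.
\end{enumerate}
\end{theorem}

\begin{remark}
Simpson and Avrutin observed that, for $\eta < \nu$, gaps in the attractor of $h$ appear for $f$ as areas of low density.
Parts (ii) and (iii) prove this: an arc of phases missed by the attractor of $h_\xi$ has mass at least $\ee/C$ times its length, and at most $C\gamma|\ln\gamma|$.
This is why Theorem \ref{th:main} compares distributions rather than their supports.
\end{remark}

\begin{remark}
At most points of $\cE$ we show that \eqref{eq:main} fails because $\cM(h_p)$ itself is discontinuous in $p$.
The points $\eta = \nu \in \cD$ need a different argument.
There $f$ can have a stable periodic solution with two excursions at very different phases while $h_\xi$ is a constant map, see \S\ref{sub:corner}.
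\end{remark}

\section{The return map at all points}
\label{sec:return}

\subsection{A continuous approximation}

Write $Z_\theta$ for the point $(a,b) = (0,\theta)$, so that $Z_1 = U$ and $Z_\sigma = f(U)$.
Let $x_i$ and $b_i$ be the values of $x$ and $b$ at $f_R^i(U)$, and let
\[
G_r(\theta) = b\big(f_R^r(Z_\theta)\big) = b_r + (b_{r+1}-b_r)\frac{\theta-1}{\sigma-1}.
\]
Notice $G_m$ is the branch $g_0$ of $h(\,\cdot\,;\eta,\nu,\sigma)$.
The next result removes the excluded set from \cite[Theorem 1]{SiAv25} by replacing the jump of $h$ with a steep segment.

\begin{proposition}
\label{pr:return}
Let $\xi \in \Xi$ be sufficiently near $\xi_0$.
Given $P \in \Psi$, let $n$ be such that $\theta = \sigma^n b(P) \in [\sigma^{-1/2},\sigma^{1/2})$. Then $\lambda^n \le C\gamma\ee$ and the following hold.
\begin{enumerate}
\item[(a)]
$F(P)$ is defined, and $(\ell,r)$ is one of $(n,m)$, $(n+1,m)$, $(n,m+1)$ and $(n+1,m-1)$.
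Thus $f^{n+m+1}(P)$ is $F(P)$ or $f_L(F(P))$.
\item[(b)]
If $|\theta-1| > C\ee$, then $r = m$ and $b(P) \in I_\ell$.
Thus $\sigma^\ell b(P)$ is always within $C\ee$ of $[1,\sigma]$.
\item[(c)]
We have $\big| b(f^{n+m+1}(P)) - G(\theta) \big| \le C\lambda^n$, where
\[
G(\theta) = \begin{cases}
\min[\sigma G_{m-1}(\sigma\theta),\, G_m(\sigma\theta)], & \theta \le 1, \\
\min[\sigma G_m(\theta),\, G_{m+1}(\theta)], & \theta \ge 1.
\end{cases}
\]
Moreover, $G_{m-1}' \le -1/C$ and $G_{m+1}' \ge 1/C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sigma^{-n} \le C\ee$ and $\lambda^n \le \sigma^{-n}\sigma^{-n\min[1,c-1]}$, which gives the first bound.
Let $P = (a,b)$ and note $0 \le a \le 1$.
The sequence $\lambda^i a + \sigma^i b$ is convex in $i$, at most $1$ at $i=0$, and less than $1$ at $i = n-1$.
Hence $Z = f^n(P)$ equals $(\lambda^n a,\theta)$.

At $\xi_0$, for $\theta \in [\sigma^{-1/2},\sigma^{1/2}]$ and $i \ge 1$, the point $f^i(Z_\theta)$ lies on one of the line segments $(f^{i-1}(U),f^i(U)]$ and $[f^i(U),f^{i+1}(U))$.
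So it belongs to $\Omega_R$ for $0<i<m$ and to $\Omega_L$ for $i = m+1$.
By compactness this remains true for $\xi$ near $\xi_0$ and all points in a neighbourhood of these $Z_\theta$.
Only the signs of $x(Z)$ and $x(f^m(Z))$ are undetermined, and the four possibilities give (a).

Since $f$ is continuous, $b \circ f_R = \sigma b - \omega x$ for a number $\omega = \omega(\xi)$. In particular $b_{i+1} = \sigma b_i - \omega x_i$.
At $\xi_0$ we have $b_0 = 1$, $b_m = 0$ and $x_0,\ldots,x_{m-1} \ge 0$, so $\omega > 0$. Therefore
\begin{equation}
b \circ f = \min[b \circ f_L,\, b \circ f_R].
\label{eq:min}
\end{equation}
Also $b_{m-1} = \omega x_{m-1}/\sigma > 0$ and $b_{m+2} = -\omega x_{m+1} > 0$ at $\xi_0$, which gives the bounds on $G_{m \pm 1}'$.
The point $f^m(Z_\theta)$ is $f_R^{m-1}(Z_{\sigma\theta})$ for $\theta \le 1$ and $f_R^m(Z_\theta)$ for $\theta \ge 1$.
So $b(f^{m+1}(Z_\theta)) = G(\theta)$ by \eqref{eq:min}, and (c) follows because $f^{m+1}$ is Lipschitz.

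In the above neighbourhood $x \circ f^m$ is continuous, and its derivative with respect to $b$ takes the values
\begin{equation}
\frac{x_{m+1}-x_m}{\sigma-1}, \quad \frac{\sigma(x_m - x_{m-1})}{\sigma-1}, \qquad \text{both at most $-1/C$}.
\label{eq:mono}
\end{equation}
At $U$ it equals $x_m = (\sigma\nu-\eta)/\omega = O(\ee)$.
So if $|\theta-1| > C\ee$, then $x(Z)$ has the sign of $\theta-1$ and $x(f^m(Z))$ has the opposite sign. This gives (b).
\end{proof}

On $[1,\sigma]$ the values of $G_m$ lie between $\eta$ and $\nu$. Also $G_{m-1}(\sigma) = \nu$ and $G_{m+1}(1) = \eta$.
Hence $|G| \le \sigma\ee$, and $G \ge \min[\eta,\nu]$ if $\eta,\nu > 0$.
So $|b(F(P))| < 2\sigma\ee$ for all $P \in \Psi$, as claimed in \S\ref{sec:setup}.

From now on let $\xi \to \xi_0$ along $p$.
Fix a constant $z_+ > 2\sigma_0\max[|\eta_0|,|\nu_0|]$, so that $|z| < z_+$ on $\Psi \cup F(\Psi)$.
If $\eta_0,\nu_0 > 0$, also fix $0 < z_- < \min[\eta_0,\nu_0]/\sigma_0$. Then $z > z_-$ on $F(\Psi)$ and no orbit escapes.

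\subsection{Symbols and unstable segments}
\label{sub:symbols}

The {\em symbol} of $P \in \Psi$ is $w = (k,r)$, where $k = \ell - j \ge -C$.
It is {\em regular} if $r = m$, and {\em steep} otherwise.
The points with a given symbol form a convex set on which $F = f_R^r \circ f_L^{j+k}$.
In $(a,z)$-coordinates this affine map has the form
\begin{equation}
\begin{aligned}
a' &= O(1) + v_w z + e_w a, \\
z' &= \sigma^j G_r(\sigma^k z) + e_w' a,
\end{aligned}
\qquad |v_w| \le C\sigma^k, \quad |e_w|, |e_w'| \le C\gamma,
\label{eq:affine}
\end{equation}
where the $O(1)$ term is a constant. The last bound holds because $\sigma^j\lambda^\ell \le C\gamma$.
Let $t_w = \partial z'/\partial z$.
For a regular symbol, $\sigma^j G_m(\sigma^k z)$ is the branch $g_k$ of $h_\xi$.
For a steep symbol, $|t_w| \ge \sigma^k/(C\ee)$.

By \eqref{eq:affine} and Proposition \ref{pr:return}(b), $F$ tracks $h_p$ away from its discontinuities.
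That is, if a fixed number of iterates of a compact interval lie in $(0,z_+) \setminus \cD$,
then points of $\Psi$ over that interval have the corresponding regular symbols, and their $z$-values follow $h_p$ with error $o(1)$.

Suppose $\eta_0 \ne \nu_0$. Then $|t_w| \ge \sigma^k/C$ for all symbols, so we can fix $K$ with $K \ge 2|v_w/t_w| + 1$ for all $w$.
A {\em u-segment} is a set $W \subset \Psi$ of the form $a = \alpha(z)$, $z \in I$, where $I$ is an interval and $\alpha$ is affine with $|\alpha'| \le K$.
We measure subsets of $W$ by the length $|\cdot|$ of their projection to the $z$-axis.
By \eqref{eq:affine}, for $\xi$ close the image of the part of $W$ with symbol $w$ again has slope at most $K$.
Lengths are multiplied by the constant $J = |t_w + e_w'\alpha'|$, and
\begin{equation}
1/J \le C\sigma^{-k} \ \text{ for regular symbols}, \qquad
1/J \le C\ee\sigma^{-k} \ \text{ for steep symbols}.
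\label{eq:J}
\end{equation}
If $\eta_0 = \nu_0$, these statements hold for the steep symbols.
Segments on which $a$ is constant are u-segments, so a Borel set that has zero length in every u-segment has zero area.

\subsection{Stable cycles}

An open interval $B \subset (0,2\max[\eta_0,\nu_0])$ is {\em trapping} if, for some $q \ge 1$,
the sets $h_p^i(\overline{B})$ with $0 \le i < q$ lie in $(0,\infty) \setminus \cD$ and $h_p^q(\overline{B}) \subset B$.
Every trapping interval is attracted to a stable cycle, and every stable cycle meets a trapping interval.

\begin{lemma}
\label{le:cycle}
Let $B$ be trapping. For $\xi$ close, the orbits of all $P \in \Psi$ with $z(P) \in B$ converge to one asymptotically stable cycle of $F$.
Its $z$-values are within $C\gamma$ of those of the corresponding cycle of $h_\xi$.
\end{lemma}

\begin{proof}
By tracking, $F^q$ maps this set of points affinely into itself.
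By \eqref{eq:affine} it differs by $O(\gamma)$ from an affine map that is independent of $a$ and has $z$-component $h_\xi^q$.
So its eigenvalues tend to $0$ and to the slope of $h_p^q$ on $B$, and its fixed point is attracting and is located as stated.
Along these orbits $\sigma^\ell b$ stays away from $1$ and $\sigma$.
Thus the returns lie near interior points of the segment from $S$ to $f(S)$, and the limiting periodic solution avoids $\Sigma$.
\end{proof}

\section{Basic properties of the one-dimensional family}
\label{sec:1d}

A {\em chain} of length $N$ for $h_p$ is a sequence $z_0,\ldots,z_N$, together with indices $k_0,\ldots,k_{N-1}$,
such that $z_0 \le z_+$, $z_i \in \overline{I_{k_i}}$ and $z_{i+1} = g_{k_i}(z_i)$.
So a chain is an orbit that may use either branch at a point of $\cD$.
Its {\em slope} is $s = s_{k_0} \cdots s_{k_{N-1}}$.
By Proposition \ref{pr:return}(b) and \eqref{eq:affine}, any limit as $\xi \to \xi_0$ of the $z$-values along a fixed word of regular symbols is a chain.

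\subsection{The rotational sector}

We call $p$ {\em rotational} if $0 < \nu < \eta \le \sigma\nu$.

\begin{lemma}
\label{le:rot}
If $p \notin \cE$ is rotational, there is a measure $\mu$ such that the empirical distributions of the phases of chains of length $N$ converge to $\mu$ as $N \to \infty$, uniformly over all chains.
\end{lemma}

\begin{proof}
Let $A$ be the closed arc of phases of $[\nu,\eta]$.
Define a circle map $\psi$ by sending the phase of $z \in [\nu,\eta]$ to the phase of $g_0^{-1}(z) \in [1,\sigma]$, and the complement of $A$ to $0$.
Then $\psi$ is continuous, non-decreasing and of degree one, and it maps each phase of a chain to the preceding phase.
So every limit of empirical distributions of longer and longer chains is $\psi$-invariant and supported in $A$.
It suffices to show that there is only one such measure.

We use Poincar\'e's theory of monotone circle maps.
If the rotation number of $\psi$ is irrational, then $\psi$ is uniquely ergodic.
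This covers $\eta = \sigma\nu$, where $\psi$ is rotation by $-\log_\sigma\nu \notin \mathbb{Q}$.
Otherwise $\eta < \sigma\nu$, and all ergodic measures are carried by periodic orbits of a common period $q$.
Here $g_0(0) > 0$, so $z g_0'(z)/g_0(z) < 1$ and $\psi$ strictly expands arcs of $A$.
Two periodic orbits in $A$ would cut the circle into $2q$ arcs, which $\psi$ permutes in two cycles.
The complement of $A$ lies in one arc, so one of these cycles is contained in $A$. This contradicts expansion.
\end{proof}

\subsection{Expansion}

\begin{lemma}
\label{le:expand}
Suppose $p \notin \cE$ is not rotational and $\eta \ne \nu$.
There is an open set $H$, the union of $(-\infty,0)$ and at most two trapping intervals, with the following properties.
Trapping intervals are used only if $p \in \bigcup_k \cP_k$.
\begin{enumerate}
\item[(a)] For some $\beta < 1$, every chain of length $N$ that avoids $H$ has $1/|s| \le C\beta^N$.
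\item[(b)] If $p \notin \cC$, then $H$ contains $\eta$ or $\nu$.
\item[(c)] The sum of $1/|s|$ over the chains of length $N$ that start at $z_0$ and avoid $H$ tends to $0$ as $N \to \infty$, uniformly in $z_0$.
\item[(d)] Every open interval in $(0,z_+)$ contains a point whose orbit first meets $\cD$ after finitely many steps if $p \in \cC$,
and a point whose orbit reaches $H$ without first meeting $\cD$ if $p \notin \cC$.
\end{enumerate}
Parts (a) and (d) also hold at resonant points, and the constants in (a) are locally uniform on $\cC$.
\end{lemma}

\begin{proof}
We first prove (a) and (b).
If $\eta,\nu \le 0$, there are no chains of length two.
If $\eta > \max[0,\nu]$, then $\eta > \sigma\nu$ and $\nu \ne 0$.
Here $g_k(z) = s_k z - u$ with $u = \frac{\eta-\sigma\nu}{\sigma-1} > 0$, so along a chain $s_{k_i} z_i \ge (1+u/\eta) z_{i+1}$.
Also $s_{k_{N-1}} z_{N-1} \ge s_0$, hence $s \ge (1+u/\eta)^{N-1} s_0/z_+$.
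In both cases take $H = (-\infty,0)$.

It remains to treat $\nu > \max[0,\eta]$, and by scaling we assume $\nu \in [1,\sigma)$.
Then $z_i \le \nu$ and $k_i \ge 0$ for $i \ge 1$.
If $|s_0| > 1$, then $p$ lies in no closed triangle, so $\eta \ne 0$ and we again take $H = (-\infty,0)$.

If $|s_0| \le 1$, then $p \in \overline{\cP_0}$, and so $p \in \cP_0$ by (E1).
Thus $g_0([1,\nu]) \subset (1,\nu]$, and for small $\delta > 0$ the interval $(1+\delta,\nu+\delta)$ is trapping and contains $g_0([1,\nu])$.
Add it to $H$. Then $\nu \in H$, and chains that avoid $H$ have $k_i \ge 1$ for $i \ge 1$.
This gives (a) if $|s_1| > 1$. It also gives (a) if $\eta > 1$, as then there are no such chains of length two.
Otherwise $p \in \overline{\cP_1}$, so $p \in \cP_1$.
Then $1/\sigma < \eta < 1$ and $g_1([\eta,1]) \subset [\eta,1)$.
We add the trapping interval $(\eta-\delta,1-\delta)$ to $H$, after which no chain of length two avoids $H$.

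Next we prove (c). If $p \notin \cC$, then by (b) one of the two choices at a point of $\cD$ leads into $H$.
So the sum has at most one term, and (a) applies.

If $p \in \cC$, give each chain the weight $z_N/(|s| z_0)$.
Weights multiply under concatenation and are unchanged when $z_0$ is multiplied by a power of $\sigma$.
So a chain of length $N$ has weight at most $C\beta^N$, and $1/|s|$ is at most $C$ times its weight.
A loop has weight $1/|\Lambda_\pm|$, which is less than $1$ because the loop can be repeated.
Since $p$ is not resonant, there exists $t \in (1,1/\beta)$ such that $\vartheta = \sum t^{q_\pm}/|\Lambda_\pm| < 1$, where we sum over the loops that exist.
A chain from $z_0$ consists of a forced initial part, some number $i \ge 0$ of loops, and a final part for which there are at most two choices.
Hence $t^N \sum 1/|s| \le C\sum_{i \ge 0} \vartheta^i$, which proves (c).

Finally, by (a) the iterates of an open interval grow exponentially until one of them meets $\cD \cup H$.
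Together with (b) this gives (d).
\end{proof}

\subsection{Unfolding the two loops}

Suppose $p \in \cC$ has both loops.
At nearby $(\eta,\nu)$, composing the same branches as in \eqref{eq:loop} gives
\begin{equation}
1+u \mapsto \sigma^{i_\pm}(1 + A_\pm + \Lambda_\pm u),
\label{eq:loop2}
\end{equation}
where $A_\pm$ and $\Lambda_\pm$ are polynomials in $(\eta,\nu)$ and $A_\pm(p) = 0$.

\begin{lemma}
\label{le:transverse}
The map $(\eta,\nu) \mapsto (A_+,A_-)$ is a local diffeomorphism at $p$.
Consequently there are only countably many resonant points.
\end{lemma}

\begin{proof}
Take an interval that contains $\eta$ and $\nu$ and has its endpoints in $\cD$.
Partition it by $\cD$ and the points of the two loops, and let $l$ be the vector of lengths of the subintervals.
Each subinterval is mapped by its branch onto a union of subintervals.
So $|s_0|\, l = Ml$, where each entry of the matrix $M$ is $0$ or a power of $\sigma$.
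Since $l$ is positive, $|s_0|$ is the spectral radius of $M$, and it has a non-negative left eigenvector $v \ne 0$.

Continue the partition to nearby parameters by keeping $\cD$ fixed and pulling back from $\cD$ along the loops.
Suppose the derivatives of $A_\pm$ vanish in a direction $(\dot\eta,\dot\nu)$.
Then the continuations of the partition points $\eta$ and $\nu$ agree with the parameters $\eta$ and $\nu$ to first order.
So $|s_0|\, l = Ml$ holds to first order, with the same $M$.
Differentiating this and multiplying by $v$ gives $\dot{s}_0 = 0$, that is, $\dot\eta = \dot\nu$.

Every branch is therefore translated at rate $\dot\nu$, and $\dot{A}_+$ is a non-zero multiple of
\[
\dot\nu \left( 1 + \frac{1}{s^{(1)}} + \cdots + \frac{1}{s^{(1)} \cdots s^{(q_+-1)}} \right),
\]
where $s^{(i)}$ is the slope of $h$ at $h^{i-1}(\nu)$.
If $\eta > \nu$, all terms of the sum are positive.
If $\eta < \nu$, each $s^{(i)} < -1$, so the terms alternate in sign and strictly decrease in size.
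In both cases the sum is non-zero, so $\dot\eta = \dot\nu = 0$.
The last claim follows because there are countably many choices for the branches and for $i_\pm$.
\end{proof}

\section{Verification of the reduction}
\label{sec:proof}

In this section $p \notin \cE$, and we prove Theorem \ref{th:fine} and \eqref{eq:main}.
The idea is that a steep return expands so strongly that few points can make such returns often.
For rotational $p$ this is enough.
In the other cases we show that u-segments grow faster than they are cut,
so that almost every orbit is governed by long segments, on which $F$ tracks $h_p$.

All arguments of this section apply also to $h_\xi$ and $h_p$ in place of $F$, by deleting the variable $a$ and the steep symbols.
We use this to identify $\cM(h_p)$.

\subsection{Rotational and diagonal parameters}

Let $p$ be rotational and let $W$ be a u-segment.
Since $|z|$ is bounded, the points of $W$ whose first $n$ symbols form a given word have length at most $C$ times the product of the corresponding factors $1/J$.
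By \eqref{eq:J}, the points with at least $\vartheta n$ steep symbols among the first $n$ have length at most $C(2C)^n \ee^{\vartheta n}$.
With $\vartheta = \ln(4C)/|\ln\ee|$ this is summable in $n$.
By the Borel--Cantelli lemma, along almost every orbit the upper frequency of steep symbols is $O(1/|\ln\ee|)$.

Fix a large $N$ and cut such an orbit into blocks of $N$ returns.
As $\xi \to \xi_0$, the proportion of blocks containing a steep symbol tends to $0$.
After the first return $z \in [z_-,z_+]$, so by compactness the other blocks are uniformly close to chains.
By Lemma \ref{le:rot}, $\cM(F) \to \{\mu\} = \cM(h_p)$.
If $h_p$ has a stable cycle, then $\mu$ is its distribution, so there is only one.
For $\xi$ close, almost every orbit then comes near each phase of the cycle, and so enters a trapping interval.
Lemma \ref{le:cycle} gives Theorem \ref{th:fine}(i).

Now let $\eta_0 = \nu_0$. Then $\nu_0$ is negative or, by (E1), belongs to a trapping interval.
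So after any regular return the orbit has escaped or is trapped.
The points of a u-segment whose first $n$ symbols are all steep have length at most $C(C\ee)^n$, which tends to $0$.
This gives Theorem \ref{th:fine}(i), and hence \eqref{eq:main}.

\subsection{Growth of unstable segments}

For the rest of \S\ref{sec:proof}, $p$ and $H$ are as in Lemma \ref{le:expand}.
Let $X$ be the set of $P \in \Psi$ whose orbit never escapes and never has $z \in H$.
Then $F(X) \subset X$, and $X = \Psi$ if $p \in \cC$.

For a u-segment $W$ and a word $w$ of $n$ symbols, let $W_w$ be the set of $P \in W$ that follow $w$ and have $F^n(P) \in \Psi$.
Then $V_w = F^n(W_w)$ is a u-segment of length $J_w |W_w|$, where $J_w$ is the product of the factors $J$. Let
\[
\cZ_n(W) = \sum \frac{1}{J_w}, \qquad \text{summed over the words of length $n$ with $|W_w \cap X| > 0$}.
\]

\begin{lemma}
\label{le:growth}
There exist $\beta < 1$ and $\delta > 0$ such that the following hold for $\xi$ close.
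\begin{enumerate}
\item[(a)] $\cZ_n(W) \le C(\beta^n + |W|)$ for all $W$ and $n$.
\item[(b)] Let $A \subset X$ be a Borel set with $F(A) \subset A$ that has positive length in some u-segment.
Then for every $\zeta > 0$ there is a u-segment $V$ with $|V| \ge \delta$ and $|V \setminus A| \le \zeta |V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $N$ such that the sums in Lemma \ref{le:expand}(c) are at most $\frac14$.
We claim there exists $\delta_0 > 0$ such that, for $\xi$ close, $\cZ_N(W) \le \frac12$ whenever $|W| \le \delta_0$.
If not, there are $\xi_i \to \xi_0$ along $p$ and u-segments $W_i$ with $\cZ_N(W_i) > \frac12$ whose projections shrink to a point $z_0 \in [0,z_+]$.
By \eqref{eq:J}, the words containing a steep symbol contribute $O(\ee)$.
The other terms are dominated by a convergent series that does not depend on $i$.
A regular word that is counted for infinitely many $i$ gives a chain from $z_0$, this chain avoids the open set $H$, and $J_w \to |s|$.
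By dominated convergence $\limsup \cZ_N(W_i) \le \frac14$, a contradiction.

By subdividing, $\cZ_N(V) \le \frac12(1 + |V|/\delta_0)$ for every u-segment $V$. Therefore
\[
\cZ_{n+N}(W) \le \sum \frac{\cZ_N(V_w)}{J_w} \le \frac12 \cZ_n(W) + \frac{|W|}{2\delta_0}.
\]
Also $\cZ_{n+1}(W) \le C\cZ_n(W)$ by \eqref{eq:J}, and (a) follows.

With $C$ as in (a), let $\delta = \frac{1}{8C}$.
For large $n$ we have $\cZ_n(W) \le 2C|W|$, so among the words counted in $\cZ_n(W)$,
\begin{equation}
\sum_{|V_w| < \delta} |W_w| \le \delta \cZ_n(W) \le \tfrac14 |W|.
\label{eq:short}
\end{equation}
To prove (b), assume $\zeta < \frac12$ and take a segment $W$ about a density point of $A$ such that $|W \setminus A| \le \frac{\zeta}{2}|W|$.
The counted words cover at least $\frac34$ of $W$, so those with $|V_w| \ge \delta$ cover at least half of it.
One of these has $|W_w \setminus A| \le \zeta|W_w|$, and we take $V = V_w$.
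\end{proof}

Suppose $p \notin \cC$. Cut $(0,z_+)$ into finitely many intervals of length less than $\delta/3$.
By Lemma \ref{le:expand}(d) and tracking, each has a fixed subinterval over which $X$ has no points, for $\xi$ close.
So the conclusion of Lemma \ref{le:growth}(b) is false for $A = X$, and $X$ has zero area.
With Lemma \ref{le:cycle} this completes the proof of Theorem \ref{th:fine}(i).
The sets $\cM(F)$ and $\cM(h_p)$ consist of the distributions of the stable cycles, so \eqref{eq:main} holds.

\subsection{Chaotic parameters}

Now let $p \in \cC$.
After one return $z > z_-$, so we restrict to this part of $\Psi$, where the number of symbols is bounded.
Lemma \ref{le:expand}(d) and tracking, applied to finitely many intervals as above, give constants $n_1$ and $\delta_1 > 0$ with the following property.

\medskip\noindent
$(\ast)$ {\em Every u-segment of length at least $\delta$ has a subsegment that is mapped by some $F^n$, with $n \le n_1$ and along a word of regular symbols,
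onto a u-segment over an interval $\sigma^{-k}[1-\delta_1,1+\delta_1]$.}
\medskip

\noindent
We may take $\delta_1$ as small as we please.
One more regular return maps part of this image onto a u-segment over the interval $I_* = h_p\big([1+\frac{\delta_1}{3},1+\frac{2\delta_1}{3}]\big)$, which does not depend on $k$.

\begin{proof}[Proof of Theorem \ref{th:fine}(ii) and (iii), and of \eqref{eq:main} for $p \in \cC$]
For a u-segment $W$, let $\pi_W$ be the image of length on $W$ under the map that sends a point to its sequence of symbols.
We write $\|\cdot\|$ for the total variation norm. There are five steps.

\myStep{1}{Compare two u-segments.}
Let $W$ and $\tilde W$ be the graphs of $\alpha$ and $\tilde\alpha$ over the same interval, and let $\Delta = \sup|\alpha-\tilde\alpha| + |\alpha'-\tilde\alpha'|$ be their distance. We show that
\begin{equation}
\| \pi_W - \pi_{\tilde W} \| \le C\gamma\Delta.
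\label{eq:couple}
\end{equation}
In the proof of Proposition \ref{pr:return} the symbol is determined by $n$, which depends only on $z$, and by the signs of $x(Z)$ and $x(f^m(Z))$.
For fixed $n$ these two quantities are monotone along $W$ with slopes of size at least $1/C$, see \eqref{eq:mono}.
They change by at most $C\gamma\Delta$ when $W$ is replaced by $\tilde W$.
So the first symbols on $W$ and $\tilde W$ agree outside a set of $z$-values of length at most $C\gamma\Delta$.

Fix a symbol $w$.
By \eqref{eq:affine}, the two affine maps $z \mapsto z'$ differ by at most $C\gamma\Delta$ in value and in slope, and their slopes have size at least $1/C$.
So after discarding subsets of $W_w$ and $\tilde W_w$ of length at most $C\gamma\Delta$, their images are u-segments $V$ and $\tilde V$ over a common, possibly empty, interval.
The two preimages of a given $z'$ differ by at most $C\gamma\Delta$.
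By \eqref{eq:affine} again, the distance between $V$ and $\tilde V$ is at most $C\gamma\Delta$, and so is the difference between the two factors $1/J$.

Let $L_n$ be the supremum of $\|\pi_W - \pi_{\tilde W}\|/\Delta$ over all such pairs, when only the first $n$ symbols are recorded.
Summing over $w$ gives $L_{n+1} \le C\gamma + C\gamma L_n$.
Since $L_0 = 0$, for $\xi$ close we have $L_n \le 2C\gamma$ for all $n$, which proves \eqref{eq:couple}.

\myStep{2}{Obtain a zero-one law.}
Let $A$ be a Borel set of symbol sequences that equals its preimage under the shift.
We claim that one of $A$ and $A^c$ is null for every $\pi_W$.
If not, apply Lemma \ref{le:growth}(b) to each of them, and then $(\ast)$.
This gives u-segments $V$ and $\tilde V$ over $I_*$ with $\pi_V(A^c) \le C\zeta$ and $\pi_{\tilde V}(A) \le C\zeta$.
By \eqref{eq:couple}, $|I_*| \le C\gamma + C\zeta$.
This is false for $\xi$ close and $\zeta$ small.

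\myStep{3}{Show that time averages converge.}
By \eqref{eq:couple}, $\pi_W$ depends uniformly continuously on the endpoints and slope of $W$.
So the measures $\pi_W$, together with $0$, have a norm-compact closed convex hull.
Fix $W$ with $|W| > 0$. The $n$th shift of $\pi_W/|W|$ is
\[
\frac{1}{|W|} \sum \frac{\pi_{V_w}}{J_w},
\]
and by Lemma \ref{le:growth}(a) this lies in a fixed multiple of that hull.
Hence a subsequence of the Ces\`aro means converges in norm to a shift-invariant probability measure $\pi$.
A set that is null for all u-segments is null for $\pi$, so $\pi$ is ergodic by Step 2.
The set of $\pi$-generic sequences is invariant and has full $\pi$-measure.
By Step 2 again, almost every point of every u-segment has a $\pi$-generic sequence. The same is then true of almost every point of $\Psi$.

Applying Lemma \ref{le:growth}(a) to arbitrarily short segments gives $J_w \ge \beta^{-n}/C$ whenever $|W_w| > 0$.
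The return times are bounded for fixed $\xi$, so this gives a positive Lyapunov exponent.

Next suppose two points share their first $2N$ symbols, and let $(\Delta a_i,\Delta z_i)$ be the difference of their $i$th returns.
If $|\Delta a_N| \le K|\Delta z_N|$, then $|\Delta z_N| \le C\beta^N$ by the bound on $J_w$.
Otherwise $|\Delta a_i| > K|\Delta z_i|$ for all $i \le N$.
By \eqref{eq:affine}, $\Delta a_{i+1} = (v_w/t_w)\Delta z_{i+1} + O(\gamma)\Delta a_i$, so the choice of $K$ gives $|\Delta a_{i+1}| \le C\gamma|\Delta a_i|$ for $i < N$.
In both cases the $N$th returns are exponentially close.

Thus, if $\Phi$ is uniformly continuous on the set of points with each symbol,
then $\Phi(F^n(P))$ is determined to any given accuracy by a block of symbols of fixed length centred at $n$.
So its averages converge to the same limit for all $P$ with a $\pi$-generic sequence.
We apply this to continuous functions of $z$, to the return time, and to the sum of a continuous function on $\mathbb{R}^2$ over one excursion.
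This shows that the values $z(F^n(P))$ and the $f$-orbit of $P$ equidistribute, with limits independent of $P$.
The second limit is $f$-invariant because $f$ is continuous.

\myStep{4}{Verify \eqref{eq:rate} and \eqref{eq:main}.}
Let $\cL$ and $\cL_p$ be the transfer operators of $h_\xi$ and $h_p$ on functions supported in $[z_-,z_+]$, and let $\var$ denote variation over $\mathbb{R}$.
For $P$ uniformly distributed on $W$, the density of $z(F^n(P))$ is
\[
\rho_n = \frac{1}{|W|} \sum \frac{1_{z(V_w)}}{J_w}.
\]
So $\var\rho_n \le 2\cZ_n(W)/|W| \le C$ for large $n$.
For a u-segment over an interval $I$, the image of length under $z \circ F$ differs from $\cL 1_I$ by at most $C\gamma$ in $L^1$.
Indeed, outside a $C\ee$-neighbourhood of $\cD$ the map $z \circ F$ consists of boundedly many affine pieces, each $C\gamma$-close in value and slope to the branch of $h_\xi$.
Hence $\|\rho_{n+1} - \cL\rho_n\|_1 \le C\gamma$ for large $n$.
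By Step 3 and Helly's theorem the Ces\`aro means of $\rho_n$ converge in $L^1$ to the density $\rho_F$ of the limit in Step 3, and
\begin{equation}
\var\rho_F \le C, \qquad \|\cL\rho_F - \rho_F\|_1 \le C\gamma.
\label{eq:almost}
\end{equation}
In the same way, almost all orbits of $h_\xi$ and $h_p$ equidistribute with invariant densities $\rho_\xi$ and $\rho_p$ of variation at most $C$.

Lemma \ref{le:growth}(a) for $h_\xi$ gives $\var(\cL^n 1_I) \le C(\beta^n + |I|)$.
Also $\|(\cL-\cL_p)1_I\|_1 \to 0$ as $\xi \to \xi_0$, uniformly over intervals $I$.
Writing the positive and negative parts of a function $\phi$ as integrals of the indicator functions of their superlevel sets, we obtain
\begin{equation}
\var(\cL^n\phi) \le C\beta^n \var\phi + C\|\phi\|_1, \qquad
\|(\cL-\cL_p)\phi\|_1 \le o(1)\var\phi.
\label{eq:LY}
\end{equation}
The first inequality holds for $\cL_p$ too.

If $\int\phi = 0$ and $\var\phi \le 1$, the Ces\`aro means of $\cL_p^n\phi$ tend to $0$ weakly by equidistribution, and hence in $L^1$ by Helly's theorem.
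The convergence is uniform because such $\phi$ form a compact subset of $L^1$.
Let $\cA = \frac1N \sum_{n=N}^{2N-1} \cL^n$.
By \eqref{eq:LY} we can therefore fix $N$ such that, for $\xi$ close, $\var(\cA\phi) \le \frac12\var\phi$ whenever $\int\phi = 0$.
For any probability density $\rho$ with $\var\rho \le C$ and any $i \ge 1$, it follows that
\[
\|\rho-\rho_\xi\|_1 \le \|\cA^i(\rho-\rho_\xi)\|_1 + \|\cA^i\rho - \rho\|_1 \le C2^{-i} + 2Ni\,\|\cL\rho-\rho\|_1.
\]
Taking $\rho = \rho_F$ and $i = \lceil \log_2(1/\gamma) \rceil$ gives \eqref{eq:rate}, by \eqref{eq:almost}.
Taking $\rho = \rho_p$ gives $\rho_\xi \to \rho_p$. So $\rho_F \to \rho_p$, which gives \eqref{eq:main}.

\myStep{5}{Fill the gaps.}
Suppose $\eta_0 < \nu_0$, and consider a u-segment over $\sigma^{-k}[1-\delta_1,1+\delta_1]$.
On it, the function $z \circ f^{j+k+m+1}$ has the same phase as $F$ and is Lipschitz with constant $C/\ee$.
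By Proposition \ref{pr:return}(c) its values at the endpoints are close to $\eta_0$ and $\sigma_0\nu_0$, provided $\delta_1$ is small.
The ratio of these values exceeds $\sigma$, so the phase makes more than a full turn.
Hence the image of length on this segment has density at least $\ee/C$ on the whole circle.

By \eqref{eq:short}, for large $n$ at least $\frac34$ of $W$ is mapped by $F^n$ to u-segments of length at least $\delta$.
By $(\ast)$, the sum of the phase densities at the times $n+1,\ldots,n+n_1+1$ is at least $\ee/C$.
Averaging over $n$ proves (iii).
\end{proof}

\section{Failure of the reduction on the exceptional set}
\label{sec:failure}

Here we complete the proof of Theorem \ref{th:main} by showing that \eqref{eq:main} fails for every $p \in \cE$.
We keep $\tau_L$ and $\delta_L$ fixed, so $\sigma = \sigma_0$.
We use the following classical result \cite{LaYo73,LiYo78}.

\medskip\noindent
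(LY) {\em Suppose a map of a compact interval has finitely many affine pieces, and some iterate has all slopes greater than $1$ in modulus.
Then there are finitely many absolutely continuous invariant probability measures such that almost every orbit equidistributes with respect to one of them.}

\subsection{The unfolding is always non-degenerate}

\begin{lemma}
\label{le:unfold}
The map $(\tau_R,\delta_R) \mapsto (\eta,\nu)$ is a local diffeomorphism at $\xi_0$.
\end{lemma}

\begin{proof}
We have $\nu = b_m$ and $\sigma\nu-\eta = \omega x_m$, with $x_m = 0$ and $\omega > 0$ at $\xi_0$.
So it suffices to treat $(\tau_R,\delta_R) \mapsto f_R^m(U) = (x_m,y_m)$.
Let $\chi(t) = t^2 - \tau_R t + \delta_R$ and $R(t) = \sum_{i=1}^{m-1} x_i t^{m-1-i}$.
From $x_0 = 0$, $x_1 = \frac{1}{1-\lambda}$, $x_{i+1} = \tau_R x_i - \delta_R x_{i-1} + 1$ and $y_m = -\delta_R x_{m-1}$, we obtain
\begin{equation}
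\chi(t)R(t) = \frac{t^m}{1-\lambda} + t^{m-1} + \cdots + t - (x_m t + y_m).
\label{eq:poly}
\end{equation}
In a direction in which the derivative of $(x_m,y_m)$ vanishes, $\dot\chi R = -\chi\dot R$ and $\dot\chi$ has degree at most one.
So it is enough to show that $\chi$ and $R$ are coprime at $\xi_0$.
This is clear for $m = 2$, so let $m \ge 3$.

At $\xi_0$ the coefficients of \eqref{eq:poly} are positive, and $\delta_R x_{m-1} = \frac{\sigma}{\sigma-1} > 1$.
If the roots of $\chi$ were real they would be negative, so $\tau_R < 0$.
Then $x_2 > 0$ gives $|\tau_R| < 1$, and $x_m = 0$ gives $|\tau_R| x_{m-1} \le 1 < \delta_R x_{m-1}$.
Thus $\tau_R^2 < \delta_R$, which is impossible for real roots.
So a common root of $\chi$ and $R$ would be a non-real multiple root of
\[
(t-1)\chi(t)R(t) = \frac{t^m(t-\lambda)}{1-\lambda} + \frac{t-\sigma}{\sigma-1}.
\]
At such a root the two terms have equal logarithmic derivatives, so $m(t-\lambda)(t-\sigma) - (\sigma-\lambda)t = 0$.
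But this quadratic is negative at $t = \sigma$, so its roots are real.
\end{proof}

By Lemma \ref{le:unfold}, for any $p'$ and all large $j$ we can realise $(\eta,\nu) = \sigma^{-j}p'$.
Apply \S\ref{sec:proof} at points $p' \notin \cE$ tending to $p$, choosing $j$ sufficiently large for each.
We find that if \eqref{eq:main} holds at $p$, then
\begin{equation}
\cM(h_{p'}) \to \cM(h_p) \quad \text{as $p' \to p$ with $p' \notin \cE$}.
\label{eq:cts}
\end{equation}
The complement of $\cE$ is dense, and there $\cM(h_{p'})$ has at most two elements.
So \eqref{eq:cts} implies that $\cM(h_p)$ has at most two elements.

\subsection{Rotations, axes and edges}

In case (E3), $h_p$ rotates the phase by a rational amount.
In the relative interior of the edge $s_k = -1$ of $\cP_k$, it has an interval of period-two points.
In both cases $\cM(h_p)$ is infinite, so \eqref{eq:cts} fails.

If $p'$ has a negative coordinate and lies in no closed triangle, then $\cM(h_{p'})$ is empty by \S\ref{sec:proof}.
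Such points accumulate on every point with $\nu = 0 < \eta$, by decreasing $\nu$.
They accumulate on every point with $\eta \le 0$ and $\nu = 1$, by decreasing both coordinates, because $|s_1| > 1$ there.
They also accumulate on every point outside $\cP_0$ with $\eta = 0$ and $\nu \in (1,\sigma)$, by decreasing $\eta$.
Up to scaling this covers (E2).
But in case (E2) only countably many orbits of $h_p$ escape, so $\cM(h_p) \ne \varnothing$ and \eqref{eq:cts} fails.

Next let $p$ lie on the closed horizontal or vertical edge of some $\cP_k$, with $\eta < \nu$.
As $p' \to p$ within $\cP_k$, the stable fixed point tends to a point of $\cD$.
So \eqref{eq:cts} would require $\cM(h_p)$ to contain the point mass at phase $0$.

On a vertical edge we can scale so that $\eta = 1 < \nu \le 2 - 1/\sigma$.
Then $\nu < \sigma$ and $|s_0| < 1$, and every orbit converges to a fixed point in $(1,\nu)$, whose phase is not $0$.

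On a horizontal edge we can scale so that $\eta < \nu = 1$.
If $\eta \le 0$, we have just seen that \eqref{eq:cts} would also require $\cM(h_p)$ to be empty.
If $\eta > 0$, almost every orbit remains in $(\eta,1)$ after one step.
For $|s_1| < 1$ these orbits converge to a fixed point in $(1/\sigma,1)$.
For $|s_1| = 1$ the point $p$ is in the relative interior of the edge $s_1 = -1$ of $\cP_1$, treated above.
For $|s_1| > 1$ the elements of $\cM(h_p)$ are absolutely continuous by (LY).
So \eqref{eq:cts} fails in every case.

\subsection{An attractor not seen by the one-dimensional map}
\label{sub:corner}

Up to scaling, the only remaining point of (E1) is $p = (1,1)$. Here $\cM(h_p)$ consists of the point mass at phase $0$.

For large $j$ take $\eta = \nu = \sigma^{-j}(1+u)$ with $|u| \le 1/j$.
The affine maps $T_0 = f_R^m \circ f_L^j$ and $T_1 = f_R^{m+1} \circ f_L^j$ have the form \eqref{eq:affine} with $k = 0$.
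Their values of $t_w$ are $t_0 = 0$ and $t_1 \ge \sigma^j/C$.
In $(a,z)$-coordinates let $P_0 = (a_0,\sigma^{1/2})$, $P_1 = T_0(P_0)$ and $P_2 = T_1(P_1)$.
The value $a(P_2)$ depends on $a_0$ with slope $O(\gamma)$, so $a(P_2) = a_0$ for a unique $a_0$, which is bounded and continuous in $u$. Then
\[
z(P_1) = 1 + u + O(\gamma), \qquad z(P_2) = 1 + u + t_1\big(z(P_1)-1\big) + O(\gamma).
\]
Since $\gamma$ is exponentially small in $j$, at $u = \pm 1/j$ we have $z(P_2) \to \pm\infty$.
So for some $u$ we have $P_2 = P_0$, and then $z(P_1) > 1$.

We now check that this is an orbit of $F$.
The point $f_L^j(P_0)$ is near an interior point of the segment from $U$ to $f(U)$.
So $P_1$ is near an interior point of the segment from $S$ to $f(S)$, and $P_1 \in \Psi$.
Since $z(P_1) > 1$, the point $Z = f^j(P_1)$ belongs to $\Omega_R$.
At $f^m(Z)$ we have $z = 1 + o(1)$, so its images under $f_L$ and $f_R$ have $z = \sigma + o(1)$ and $z = \sigma^{1/2}$ respectively.
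By \eqref{eq:min}, $f^m(Z) \in \Omega_R$. Thus $F(P_1) = P_0$, and $F(P_0) = P_1$ by Proposition \ref{pr:return}(b).

The resulting periodic solution avoids $\Sigma$.
The linear part of $T_1 \circ T_0$ has determinant $\delta_L^{2j}\delta_R^{2m+1} \to 0$, and has trace $O(\gamma)$ because $t_0 = 0$.
So the solution is asymptotically stable.
Hence $\cM(F)$ contains a measure with mass $\frac12$ at phase $\frac12$, and \eqref{eq:main} fails.

\subsection{Resonant points}

Finally let $p$ be resonant and suppose \eqref{eq:cts} holds.
By (LY), the unique element of $\cM(h_{p'})$ converges to a measure without atoms.
We contradict this by creating a small, almost invariant interval, as happens for Keller's W-shaped maps \cite{Ke82,Li11,BaKo26}.

\myStep{1}{Choose the parameters.}
Let $\Theta = \frac{1}{|\Lambda_+|} + \frac{1}{|\Lambda_-|} \ge 1$, evaluated at $p$. For small $\delta > 0$ let
\[
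B = \left( \frac{-\delta}{\Theta|\Lambda_-|},\ \frac{\delta}{\Theta|\Lambda_+|} \right),
\]
an interval of length $\delta$.
By \eqref{eq:loop2}, one passage round a loop acts on $B$ by $u \mapsto A_\pm + \Lambda_\pm u$ for $\pm u > 0$.
With the slopes at $p$, the two halves of $B$ have images of length $\delta/\Theta \le \delta$.
By Lemma \ref{le:transverse} there exists $p' = p + O(\delta)$ at which $A_\pm$ take the values that centre these images in $B$.
We move $p'$ by at most $\delta^2$ so that $p' \notin \cE$.

At $p'$ the two images protrude from $B$ by $O(\delta^2)$, and the reciprocal slopes have absolute values with sum $\Theta + O(\delta)$.
If $\Theta > 1$, then $B$ is invariant for small $\delta$.
If $\Theta = 1$, the points that leave $B$ within $T$ passages have length at most $CT\delta^2(1+C\delta)^T$.
In both cases there is an integer $T \ge 1/(C\delta)$ such that at least half of $B$ remains in $B$ for $T$ passages.
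Write $h = h_{p'}$, and let $\mu$ be the invariant measure on $[z_-,z_+]$ with which almost every orbit of $h$ equidistributes.

\myStep{2}{Bound $\mu$ from below on a fixed interval.}
Choose $z$ uniformly from $[z_-,z_+]$.
Given the first $n$ branches used by its orbit, $h^n(z)$ is uniformly distributed on an interval $V_n$.
By Lemma \ref{le:expand}(a) each sequence of $n$ branches has probability at most $C\beta^n$, so the Shannon entropy of this sequence is at least $n\ln(1/\beta) - C$.
The conditional entropy of the next branch is bounded, and is zero unless $V_n$ meets $\cD$.
So there exists $\vartheta > 0$, independent of $\delta$, such that the probability that $V_n$ meets $\cD$ has lower Ces\`aro limit at least $2\vartheta$.

As the limiting measure has no atoms, we can fix $\delta_0 > 0$ such that the closed $\delta_0$-neighbourhood of $\cD$ has $\mu$-measure less than $\vartheta$ for all small $\delta$.
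If $V_n$ meets $\cD$ and $|V_n| < \delta_0$, then $h^n(z)$ lies in this neighbourhood.
So the probability that $|V_n| \ge \delta_0$ has lower Ces\`aro limit at least $\vartheta$.

Cut $[z_-,z_+]$ into a fixed finite number of intervals of length less than $\delta_0/3$.
Each $V_n$ of length at least $\delta_0$ contains one of them.
It follows that $\mu$ has density at least $1/C$ on one of these intervals, $I$.
By passing to a sequence of values $\delta \to 0$, we can assume $I$ does not depend on $\delta$.

\myStep{3}{Produce an atom.}
Let $Q$ be the finite set of phases on the two loops of $h_p$.
By Lemma \ref{le:expand}(d) there is an interior point of $I$, with phase not in $Q$, whose $h_p$-orbit first meets $\cD$ at some time $n_0 \ge 1$.
For small $\delta$, the map $h^{n_0}$ sends an interval near this point affinely, with bounded slope, onto $\sigma^i(1+B)$ for some $i$.
Let $I' \subset I$ be the set of points of this interval that then remain in $B$ for $T$ passages.
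By Steps 1 and 2, $\mu(I') \ge \delta/C$.

Let $\mathcal{U}$ be the set of points whose phase is within $C\delta$ of $Q$. For small $\delta$ it is disjoint from $I'$.
Starting $n_0$ steps after any visit to $I'$, an orbit spends at least $T$ consecutive steps in $\mathcal{U}$, and during these it cannot visit $I'$.
So any given time belongs to at most $n_0$ such stretches. By the invariance of $\mu$,
\[
\mu(\mathcal{U}) \ge \frac{T\mu(I')}{n_0} \ge \frac1C.
\]
Letting $\delta \to 0$, the limiting measure has an atom in $Q$.
This contradiction completes the proof of Theorem \ref{th:main}. \qed

\section{More than two dimensions}
\label{sec:higher}

Simpson and Avrutin \cite{SiAv25} expected $h$ to apply in higher dimensions, but thought it likely that no attractors would exist near the connection.
Here we confirm the first expectation and show that attractors do exist.

Let $f$ be a continuous map of $\mathbb{R}^d$ with affine pieces $f_L$ and $f_R$ on the two sides of a hyperplane $\Sigma = \{x = 0\}$, and let $\xi$ denote its coefficients.
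Suppose that at $\xi_0$ the following hold.
\begin{enumerate}
\item[(1)] $f_L$ has a fixed point $Y \in \Omega_L$ with a simple multiplier $\sigma > 1$. The other multipliers have modulus less than a fixed number $\lambda < 1/\sigma$.
\item[(2)] The unstable line of $Y$ meets $\Sigma$ at a point $U$, and \eqref{eq:hyp} holds for some $S \in \Sigma$ in the stable subspace of $Y$.
\item[(3)] $f_L^i(S) \in \Omega_L$ for all $i \ge 1$.
\end{enumerate}
Take affine coordinates $(a,b) \in \mathbb{R}^{d-1} \times \mathbb{R}$, depending continuously on $\xi$, in which $f_L(a,b) = (Ma,\sigma b)$ and $U = (0,1)$.
Define $\eta$, $\nu$, $\ee$ and $\gamma$ by \eqref{eq:etanu}.
Let $\mathcal{O}$ be a sufficiently small convex neighbourhood of the segment from $a(S)$ to $a(f(S))$, and let
\[
\Psi = \{ a \in \mathcal{O},\ x \le 0,\ 0 < b < 2\sigma\ee \}.
\]
As before, $F(P)$ is the first iterate with $x \le 0$ that follows a visit to $\Omega_R$, and an orbit escapes if a return has $b \le 0$.

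\begin{theorem}
\label{th:higher}
In this setting, \eqref{eq:main} and Theorem \ref{th:fine} hold for every non-zero $p \notin \cE$.
Moreover, $F(\Psi) \subset \Psi$ for $\xi$ close whenever $\eta_0,\nu_0 > 0$.
\end{theorem}

\begin{proof}
We have $\|M^i\| \le C\lambda^i$ and $x = \kappa(b-1) + O(|a|)$, where $\kappa = -x(Y) > 0$.
Let $P \in \Psi$, and let $n$ be as in Proposition \ref{pr:return}.
For $i < n$ we have $\sigma^i b(P) < \sigma^{-1/2}$, so there is a constant $i_0$ such that $f_L^i(P) \in \Omega_L$ for $i_0 \le i < n$.
For $1 \le i < i_0$ the same holds by (3) and continuity, because $\mathcal{O}$ is small.
So $f^n(P) = (O(\lambda^n),\theta)$, and the rest of the proof of Proposition \ref{pr:return} is unchanged.

The return $F(P)$ is $f^m(Z)$ if $x(f^m(Z)) \le 0$, and is $f^{m+1}(Z)$ otherwise.
In both cases its distance from the segment joining $S$ and $f(S)$ tends to $0$ uniformly as $\xi \to \xi_0$. Hence $a(F(P)) \in \mathcal{O}$.
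The remaining arguments of \S\ref{sec:return} and \S\ref{sec:proof} use that $a$ is bounded and $\Psi$ is convex, but not that $a$ is a scalar.
They apply with $v_w$ and $e_w'$ vectors, $e_w$ a matrix, and volume in place of area.
\end{proof}

\section{Summary and outlook}
\label{sec:conc}

We have shown that the family $h$ governs the infinite-time statistics of almost every orbit in $\Psi$ as a subsumed homoclinic connection is approached,
and that $\cE$ is precisely the set of rescaled parameters at which this fails.
The points excluded from the one-return approximation of \cite{SiAv25} make steep returns that bridge the jumps of $h$.
These returns fill the gaps of chaotic attractors when $\eta < \nu$, and near the points $\eta = \nu \in \cD$ they support additional stable periodic solutions.

Several questions remain.
We have not shown that the rate \eqref{eq:rate} is optimal.
For rotational $p$ with no stable cycle we obtain convergence of the statistics, but we do not count the attractors of $f$.
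In higher dimensions we have proved convergence off $\cE$ but not its failure on $\cE$.
Finally, as in \cite[Theorem 1]{SiAv25}, the saddle here is a fixed point.
For a saddle of higher period one would need an analogue of Proposition \ref{pr:return}, including the non-vanishing of the steep slopes.

\end{document}
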